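\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\Hopf}{{\mathcal H}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Integrality of the Hopf invariant]{Sharp exponents for the integrality\\ of the Hopf invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider maps from $\bR^{4n-1}$ to $\bS^{2n}$ whose differential is in $L^p$, $2n\le p<4n-1$, and which pull the volume form back to a closed form in $L^q$, $q\geq\frac{4n-1}{2n}$. We find exactly for which $p$ and $q$ their Hopf invariant, defined by Whitehead's integral, is always an integer. For the other exponents it takes every real value.
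\end{abstract}
\maketitle

\section{Introduction}

The Hopf invariant of a smooth map from $\bS^{4n-1}$ to $\bS^{2n}$ is the linking number of two regular fibres. Whitehead \cite{W} expressed it as an integral. His formula serves as the definition of the topological charge in the Faddeev model \cite{FN}, where maps of finite energy need not be continuous. One then has to decide whether this charge is still an integer.

We write
$$m=2n,\qquad N=4n-1=2m-1,$$
and let $\omega$ be the volume form of $\bS^m$ with total mass $1$. For
\begin{equation}\label{range}
m\le p<N,\qquad \frac Nm\le q\le\infty,
\end{equation}
let $X^{p,q}$ be the set of weakly differentiable maps $u:\bR^N\to\bS^m$ such that
$$du\in L^p,\qquad u^*\omega\in L^q,\qquad d(u^*\omega)=0 .$$
The last condition is automatic when $p\ge m+1$. The form $u^*\omega$ belongs to $L^{p/m}\cap L^q\subset L^{N/m}$. So it has a primitive $\chi$ in the dual space $L^{N/(m-1)}$, and Whitehead's integral
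\begin{equation}\label{whitehead}
\Hopf(u):=\int_{\bR^N}\chi\wedge u^*\omega
\end{equation}
makes sense. The exponent $q=N/m$ is the scale invariant one.

Here is the state of the question. For $p=N$, integrality follows from the density of smooth maps, see \cite{R,BPV}, and \cite{SV} for critical fractional spaces. Below this exponent, the three-dimensional Faddeev model corresponds to $n=1$ and $p=q=2$. It was treated by Lin and Yang \cite{LY} and by Auckly and Kapitanski \cite{AK}, after the work of Esteban and M\"uller \cite{EM} on the degree in the Skyrme model. In general dimension, the best result that we know is due to Hang, Lin and Yang \cite{HLY}: $\Hopf(u)$ is an integer when
$$p=4n-2,\qquad q=2.$$
This leaves the problem of how far these assumptions can be weakened. Can one lower $p$? Can one replace $L^2$ by $L^{N/m}$, which is all that \eqref{whitehead} requires? We solve this problem in the whole range \eqref{range}.

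\begin{thm}\label{main}
Let $p,q$ satisfy \eqref{range}. If
\begin{equation}\label{A}
\frac{m-1}p+\frac1q\le1,
\end{equation}
or if
\begin{equation}\label{B}
p\ge N-1\quad\text{and}\quad\frac{m-2}p+\frac1q\le1-\frac1N,
\end{equation}
then $\Hopf(u)\in\bZ$ for all $u\in X^{p,q}$. If both conditions fail, then every real number is equal to $\Hopf(u)$ for some $u\in X^{p,q}$ which is constant outside a compact set.
\end{thm}

Three special cases answer the questions above.

\begin{cor}
\begin{enumerate}[(i)]
\item For $q=2$, integrality holds if and only if $p\ge4n-2$.
\item For $p=4n-2$, it holds if and only if
$\frac1q\le\frac12+\frac1{(4n-2)(4n-1)}$.
\item For $q=\frac{4n-1}{2n}$ and $n\ge2$, it fails for every $p<4n-1$.
\end{enumerate}
\end{cor}

Thus the first exponent of \cite{HLY} is optimal. The second one is not, but it cannot be lowered to the scale invariant value when $n\ge2$. For $n=1$, condition \eqref{B} always holds. In this dimension one can also lift $u$ through the Hopf fibration, see \cite{LY,AK,HLY}, and we claim novelty only for $n\geq 2$.

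\medskip

Condition \eqref{A} puts the pullbacks of $(m-1)$-forms and of $m$-forms in duality, and the result then comes from the cancellation in a wedge product of closed forms. Condition \eqref{B} goes beyond duality. It ensures that $|du|^{m-2}|u^*\omega|$ is locally in $L^{N/(N-1)}$, like the cofactor matrix in the theorem of M\"uller, Qi and Yan \cite{MQY}. We do not approximate $u$ by smooth maps. We define an integer linking number for almost every pair of fibres, and show that it is constant by means of a cup product on a hypersurface which separates one fibre from two others. Restriction to generic grids goes back to Federer and Fleming \cite{FF} and White \cite{Wh}, and we use the random dyadic grids of Nazarov, Treil and Volberg \cite{NTV}.

The counterexamples are built from the Whitehead product of two $(m-1)$-spheres, a higher-dimensional version of the commutator map in \cite{GMS}. It is placed along a snowflake curve, obtained by the method of Gehring and V\"ais\"al\"a \cite{GV}. Fractal singular sets have been used in a related way for the Lavrentiev phenomenon by Balci, Diening and Surnachev \cite{BDS,BS}.

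\medskip

Section 2 gives a dyadic expansion of Whitehead's integral. Linking numbers are defined in Section 3, and Section 4 proves that they are constant under \eqref{A} or \eqref{B}. The counterexamples are in Section 5.

We write $A\lesssim B$ when $A\le CB$ with $C$ independent of the point, the scale and the grid under consideration, and $A\sim B$ when also $B\lesssim A$. The conjugate exponent of $q$ is $q'$. Measures of subsets of $\bS^m$ refer to $\omega$, and distances in $\bS^m$ are those of $\bR^{m+1}$.

\section{Closed forms and dyadic cochains}

We use two consequences of the Hodge decomposition in Lebesgue spaces and of Sobolev's inequality, see \cite{IM}. A closed $m$-form $\gamma\in L^{N/m}$ has a primitive $\chi$ with $\|\chi\|_{N/(m-1)}\lesssim\|\gamma\|_{N/m}$, and it is a limit in $L^{N/m}$ of forms $d\varphi$ with $\varphi\in C_c^\infty$. It follows that, for two such forms,
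$$H(\gamma,\gamma'):=\int_{\bR^N}\chi\wedge\gamma'$$
does not depend on the choice of the primitive $\chi\in L^{N/(m-1)}$ of $\gamma$. The bilinear form $H$ is continuous, and it is symmetric since $m$ is even.

\medskip

Let $(\varsigma_j)_{j\in\bZ}$ be independent and uniformly distributed in $\{0,1\}^N$. For $k\in\bZ$, let $K_k$ be the cubical complex with vertices
$$2^{-k}\bZ^N+\sum_{j>k}2^{-j}\varsigma_j .$$
Its closed faces of all dimensions are the \emph{cells of generation $k$}. The letter $Q$ always denotes a positively oriented $N$-dimensional cell. The complex $K_k$ is a uniformly distributed translate of the standard one, and $K_{k+1}$ is its midpoint subdivision. We write $\sd$ for the subdivision of chains and $\bE$ for the expectation. By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{large}
\text{each bounded set is interior to a cube of $K_k$ for $-k$ large enough.}
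\end{equation}
Consider a $2^{-k}\bZ^N$-periodic family of cells which is translated together with $K_k$ and has $\nu$ cells per unit volume. Fubini's theorem gives, for Borel functions $f\ge0$,
\begin{equation}\label{fubini}
\bE\sum_\sigma\frac1{|\sigma|}\int_\sigma f=\nu\int_{\bR^N}f,
\end{equation}
where $|\sigma|$ is the volume of $\sigma$ in its own dimension.

Cochains are real valued, and $\delta a(\sigma)=a(\partial\sigma)$. A cochain of some generation defines cochains of all coarser generations by the additivity rule $a(\sigma)=a(\sd\sigma)$. A differential form defines a cochain by integration.

In each generation we have the cubical cup product
$$(a\cup b)(\sigma)=(a\otimes b)(\Delta\sigma).$$
Here the chain map $\Delta$ is given on an interval by $\Delta[s,t]=s\otimes[s,t]+[s,t]\otimes t$, and is extended to products with the usual signs. This product agrees with the wedge product on constant forms, and
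$$\delta(a\cup b)=\delta a\cup b+(-1)^{\deg a}a\cup\delta b.$$
It is not additive under subdivision, so $(a\cup b)(\sigma)$ is always computed in the generation of $\sigma$. The following instance of the method of acyclic models describes the defect.

\begin{lem}\label{star}
There are bilinear expressions $(a*b)(\sigma)$, defined when $\deg a+\deg b=\dim\sigma+1$, with the following properties. They involve only the values of $a$ and $b$ on the cells of the next generation contained in $\sigma$, their coefficients are uniformly bounded integers, and, when $\deg a+\deg b=\dim\sigma$,
\begin{multline}\label{homotopy}
(a\cup b)(\sd\sigma)-(a\cup b)(\sigma)\\
=(\delta a*b)(\sigma)+(-1)^{\deg a}(a*\delta b)(\sigma)+(a*b)(\partial\sigma).
\end{multline}
\end{lem}

\begin{proof}
Let $C(\sigma)$ be the integer chain complex of the subdivided cell $\sigma$. The complex $C(\sigma)\otimes C(\sigma)$ has no homology in positive degrees. The chain map $D=\Delta\sd-(\sd\otimes\sd)\Delta$ vanishes on vertices and sends $\sigma$ into this complex.

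Put $\Pi=0$ on vertices. By induction on the dimension, $D\sigma-\Pi\partial\sigma$ is a cycle, so it is the boundary of some $\Pi\sigma\in C(\sigma)\otimes C(\sigma)$. We make this choice for one cell in each of the finitely many directions, and transport it by translations and dilations. Then $(a*b)(\sigma)=(a\otimes b)(\Pi\sigma)$ has the required properties.
\end{proof}

If $a,b$ are $(m-1)$-cochains on $K_k$ and one of them has finite support, then, $m$ being even,
\begin{equation}\label{parts}
\sum_{Q\in K_k}(\delta a\cup b)(Q)=\sum_{Q\in K_k}(a\cup\delta b)(Q).
\end{equation}
Finitely supported $m$-cocycles have finitely supported primitives, since $m<N$. For two such cocycles $z,z'$ we put
$$\Lambda_k(z,z'):=\sum_{Q\in K_k}(c\cup z')(Q),\qquad\text{where }\delta c=z.$$
By \eqref{parts}, every primitive $c$ gives the same value, whether or not its support is finite. For cocycles of generation $k+1$, summing \eqref{homotopy} gives
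\begin{equation}\label{step}
\Lambda_{k+1}(z,z')-\Lambda_k(z,z')=\sum_{Q\in K_k}(z*z')(Q).
\end{equation}

\begin{lem}\label{expansion}
For an $m$-form $\gamma$, let $[\gamma]^2=\sum_\sigma\big(\int_\sigma|\gamma|\big)^2$, the sum being over the $m$-cells of all generations. Then $\bE[\gamma]\lesssim\|\gamma\|_{N/m}$. If $\gamma,\gamma'\in L^{N/m}$ are closed, then almost surely
\begin{equation}\label{series}
H(\gamma,\gamma')=\sum_{k\in\bZ}\sum_{Q\in K_k}(\gamma*\gamma')(Q).
\end{equation}
\end{lem}

\begin{proof}
Assume that $\|\gamma\|_{N/m}=1$. On cells of side $r$, split $|\gamma|$ at the height $r^{-m}$. Estimate the large part in $\ell^1$ and the small part in $\ell^2$. By \eqref{fubini} and the Cauchy--Schwarz inequality,
$$\bE[\gamma]\lesssim\sum_r r^{1-m}\int_{|\gamma|>r^{-m}}|\gamma|
+\Big(\sum_r r\int_{|\gamma|\le r^{-m}}|\gamma|^2\Big)^{1/2},$$
where $r$ runs over the powers of $2$. Both sums are $\lesssim\int|\gamma|^{2-1/m}=1$.

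Next let $\gamma=d\varphi$ and $\gamma'=d\varphi'$ with $\varphi,\varphi'\in C_c^\infty$. By \eqref{large}, $\Lambda_k(\gamma,\gamma')=0$ for $-k$ large. As $k\to+\infty$, it tends to $\int\varphi\wedge\gamma'$, by convergence of Riemann sums. So \eqref{step} gives \eqref{series}. The general case follows by density, since the series is bounded by $C[\gamma][\gamma']$.
\end{proof}

\section{Linking numbers of Sobolev maps}

In this section and the next, we fix $u\in X^{p,q}$ and put $\gamma=u^*\omega$. For a cell $S$, let
$$F_S:=\sum_\sigma\int_\sigma|\gamma|,$$
where $\sigma$ runs over the $m$-cells of the next generation contained in $S$. By Lemma \ref{expansion}, almost surely
\begin{equation}\label{square}
\sum_{k\in\bZ}\sum_{Q\in K_k}F_Q^2<\infty .
\end{equation}

By \eqref{fubini}, almost surely, a fixed sequence of mollifications of $u$ converges to $u$ in $W^{1,p}$ on every cell. Since $p>m-1$, the limit is continuous on the $(m-1)$-skeleton of each $K_k$, and maps it onto a null set. Since $p\ge m$, Stokes' formula
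\begin{equation}\label{stokes}
\int_\sigma u^*d\alpha=\int_{\partial\sigma}u^*\alpha
\end{equation}
holds for all $m$-cells $\sigma$ and all smooth $(m-1)$-forms $\alpha$ on $\bS^m$. Mollifying $\gamma$, we see likewise that the cochain $\gamma$ is a cocycle.

As $p<N$, there is $u_\infty\in\bS^m$ with $u-u_\infty\in L^{Np/(N-p)}$. By \eqref{fubini} and Morrey's inequality, almost surely, $u$ tends to $u_\infty$ at infinity on the $(m-1)$-skeleton of each $K_k$. Hence the image of this skeleton, together with $u_\infty$, is a compact null set $Y_k$. We put $Y=\bigcup_kY_k$.

\begin{lem}\label{fibres}
Almost surely, for every $y\notin Y$ there is an integer valued $m$-cocycle $z_y$, additive under subdivision and finitely supported in each generation, with the following properties. The function $y\mapsto z_y(\sigma)$ extends to a locally constant function on $\bS^m\setminus u(\partial\sigma)$, and, for smooth $\phi$,
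\begin{equation}\label{area}
\int_{\bS^m}\phi(y)z_y(\sigma)\,\omega=\int_\sigma u^*(\phi\omega),
\qquad\int_{\bS^m}|z_y(\sigma)|\,\omega\le\int_\sigma|\gamma| .
\end{equation}
\end{lem}

\begin{proof}
The area formula on $\sigma$ gives an integer valued function satisfying \eqref{area}, which is additive. Formula \eqref{stokes}, with $\alpha$ supported away from $u(\partial\sigma)$, shows that it has a locally constant representative there.

If $S$ is an $(m+1)$-cell, then $y\mapsto z_y(\partial S)$ is constant by \eqref{stokes}. Its mean is $\gamma(\partial S)=0$. So $z_y$ is a cocycle.

Finally, fix $y$ and $k$, and take a small closed ball around $u_\infty$ which does not contain $y$. For all but finitely many $m$-cells $\sigma$ of $K_k$, this ball contains $u(\partial\sigma)$ and $\int_\sigma|\gamma|<\frac12$. The complement of the ball is connected and has measure at least $\frac12$. So \eqref{area} forces $z_y(\sigma)=0$.
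\end{proof}

Since $z_y(\sigma)$ is an integer, we also have
\begin{equation}\label{markov}
|\{y:\ z_y(\sigma)\ne0\}|\le\int_\sigma|\gamma|.
\end{equation}

\begin{lem}\label{linking}
Almost surely, for almost every $(y,y')$, the sequence $\Lambda_k(z_y,z_{y'})$ is equal to an integer $L(y,y')$ for all large $k$. The function $L$ is integrable and symmetric, and its mean over $\bS^m\times\bS^m$ is $\Hopf(u)$.
\end{lem}

\begin{proof}
By \eqref{area} and \eqref{square}, the series
$$L(y,y'):=\sum_{k\in\bZ}\sum_{Q\in K_k}(z_y*z_{y'})(Q)$$
converges absolutely in $L^1(\bS^m\times\bS^m)$. Its terms are integers, so almost everywhere only finitely many are nonzero. By \eqref{large} and additivity, $z_y$ vanishes on $K_k$ for $-k$ large. The first assertion now follows from \eqref{step}.

For smooth $\phi$, the form $u^*(\phi\omega)$ is in $L^{N/m}$. It is closed, because $\phi\omega=c\,\omega+d\alpha$ for some constant $c$, and $u^*d\alpha=du^*\alpha$. By \eqref{area} and \eqref{series}, almost surely
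$$\iint\phi(y)\psi(y')L(y,y')=H\big(u^*(\phi\omega),u^*(\psi\omega)\big)$$
for all $\phi,\psi$ in a countable set of smooth functions which contains $1$ and is dense in $C(\bS^m)$. This gives the symmetry and the value of the mean.
\end{proof}

\section{Integrality}

The first half of Theorem \ref{main} follows from Lemma \ref{linking} and the next statement.

\begin{thm}\label{constant}
If \eqref{A} or \eqref{B} holds, then almost surely $L$ is constant almost everywhere.
\end{thm}

We shall compare three fibres. For $0<\eta<1$, let $T_\eta$ be the set of triples $(y_0,y_1,y_2)$ in $\bS^m$ with the following property: there are points $y_-,y_+$, arcs $\ell_i$ from $y_-$ to $y_i$, and arcs $\ell'_i$ from $y_+$ to $y_i$, such that
$$\dist(\ell_i,\ell'_j)>3\eta\qquad\text{for }i\ne j .$$
This set is open. Every triple of distinct points belongs to some $T_\eta$. Indeed, after a diffeomorphism the three points are on the equator, and we can use the meridians from the two poles. We fix $\eta$, and allow constants to depend on it and on $u$.

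\begin{defn}
A cell $S$ of dimension $N$ or $N-1$ is \emph{good} if $u$ has oscillation at most $\eta$ on the union of the $(m-1)$-cells of the next generation contained in $S$. Otherwise it is \emph{bad}.
\end{defn}

\begin{lem}\label{bad}
Let $q<\infty$. There is a nondecreasing function $\varepsilon$, with $\varepsilon(\rho)\to0$ as $\rho\to0$, such that, for a family as in \eqref{fubini} of cells $S$ of side $\rho$ and of dimension $N$ or $N-1$,
\begin{align}
\bE\,\#\{S\text{ bad}\}&\lesssim\nu\rho^p\,\varepsilon(\rho),\label{count}\\
\bE\sum_{S\text{ bad}}F_S&\lesssim\nu\rho^{m+p/q'}\varepsilon(\rho)^{1/q'}.\label{flux}
\end{align}
\end{lem}

\begin{proof}
The $(m-1)$-cells in the definition are bounded in number and have a connected union. If $S$ is bad, Morrey's inequality shows that the mean of $|du|^p$ on one of them is $\gtrsim\rho^{-p}$. This remains true if we discard the set where $|du|\le c/\rho$, for a small constant $c$. So \eqref{fubini} gives \eqref{count} with
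$$\varepsilon(\rho)=\int_{|du|>c/\rho}|du|^p .$$
It also gives $\bE\sum_SF_S^q\lesssim\nu\rho^{mq}\|\gamma\|_q^q$, and \eqref{flux} follows by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
Since $L$ is symmetric, it is enough to prove that, for each $\eta$,
\begin{equation}\label{goal}
L(y_0,y_2)=L(y_1,y_2)
\end{equation}
for almost every grid and almost every triple in $T_\eta$. Probabilities below refer to the grid and to three independent uniformly distributed points $y_i$. We write $z_i=z_{y_i}$.

Take a triple in $T_\eta$ with $y_i\notin Y$. After moving $y_\pm$ slightly, we may assume that $y_\pm\notin Y$. Given a generation $J$, choose smooth $m$-forms $\omega_i,\omega_\pm$ of integral $1$, supported in small balls around $y_i,y_\pm$ which do not meet $Y_J$. There are smooth forms $\alpha_i,\alpha_i'$, supported in the $\eta$-neighbourhoods of $\ell_i,\ell_i'$, with $d\alpha_i=\omega_i-\omega_-$ and $d\alpha'_i=\omega_i-\omega_+$. Let $b_i,b_i'$ be the cochains defined by $u^*\alpha_i,u^*\alpha_i'$. By \eqref{stokes} and Lemma \ref{fibres}, in all generations up to $J$,
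\begin{equation}\label{db}
\delta b_i=z_i-z_{y_-},\qquad\delta b'_i=z_i-z_{y_+}.
\end{equation}

\smallskip
\emph{First case: \eqref{A} holds.} Decreasing $q$ if necessary, we may assume that $q<\infty$. Let $r=2^{-k}$ and $J=k$. Then
\begin{equation}\label{sumA}
\Lambda_k(z_0-z_1,z_2)=\sum_{Q\in K_k}\big((b_0-b_1)\cup z_2\big)(Q).
\end{equation}
By \eqref{square}, with probability tending to $1$ as $k\to\infty$, we have $F_Q<\frac12$ for all $Q\in K_k$. Then good cubes do not contribute to \eqref{sumA}. Indeed, suppose that $b_0-b_1$ is nonzero on a face of a good cube $Q$. Then $u$ maps the $(m-1)$-faces of $Q$ into a closed ball of radius $\eta$, centred within $\eta$ of $\ell_0\cup\ell_1$. This ball does not contain $y_2$. As at the end of the proof of Lemma \ref{fibres}, $z_2$ vanishes on the $m$-faces of $Q$.

By \eqref{markov} and \eqref{flux}, the probability that $z_2$ is nonzero on a face of some bad cube is
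$$\lesssim r^{p/q'-(m-1)}\varepsilon(r)^{1/q'} .$$
This tends to $0$ by \eqref{A}. So \eqref{sumA} vanishes on $T_\eta$ outside an event of probability tending to $0$, and \eqref{goal} follows from Lemma \ref{linking}.

\smallskip
\emph{Second case: \eqref{B} holds.} Decreasing $q$, we may assume that
\begin{equation}\label{equality}
\frac{m-2}p+\frac1q=1-\frac1N .
\end{equation}
Since $N-1\le p<N$, this new exponent satisfies $N/m\le q<2$. Let $k>0$, $r=2^{-k}$ and $l=\lceil kN/p\rceil$, so that $2^{-l}\sim r^{N/p}$. For $j\ge k$, let $\mathcal S_j$ be the family of $(N-1)$-cells of generation $j$ lying in the $(N-1)$-skeleton of $K_k$. With $\rho=2^{-j}$, it has $\nu\sim r^{-1}\rho^{1-N}$ cells per unit volume.

For $Q\in K_k$, let $V_Q$ be the set of $y$ such that $z_y$ is nonzero on some $m$-cell of generation $l$ contained in $\partial Q$. We claim that the following properties hold with probability tending to $1$ as $k\to\infty$.
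\begin{enumerate}[(a)]
\item If $Q\in K_k$ and $y_2\in V_Q$, then $y_0,y_1\notin V_Q$.
\item If $j\ge l$ and $S\in\mathcal S_j$ is bad, then $z_0,z_1,z_2$ vanish on the $m$-cells of generation $j+1$ contained in $S$.
\item There is $J\ge l$ such that all cells of $\mathcal S_J$ are good.
\end{enumerate}

To prove (a), let $X_Q(f)$ be the sum of the integrals of $f$ over the $m$-cells of generation $l$ in $\partial Q$. By \eqref{equality}, their total volume is $\sim r^{N-1}2^{l(m-2)}\sim r^{N/q}$. H\"older's inequality and \eqref{fubini} give, for $f\geq 0$ and $s\ge1$,
$$\Big(\bE\sum_{Q\in K_k}X_Q(f)^s\Big)^{1/s}\lesssim r^{N/q-N/s}\|f\|_s .$$
Split $|\gamma|$ at a height $t$, and use $s=2$ for the small part and $s=q$ for the large part. We obtain
$$\bE\Big(\sum_{Q\in K_k}X_Q(|\gamma|)^2\Big)^{1/2}
\lesssim r^{N/q-N/2}\|\gamma\mathbf 1_{|\gamma|\le t}\|_2+\|\gamma\mathbf 1_{|\gamma|>t}\|_q .$$
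Letting $r\to0$ and then $t\to\infty$, we see that $\sum_QX_Q(|\gamma|)^2\to0$ in probability. For a given grid, (a) fails on a set of triples of measure at most $2\sum_Q|V_Q|^2$, and $|V_Q|\le X_Q(|\gamma|)$ by \eqref{markov}. This proves the claim for (a).

By \eqref{equality}, $p/q'=m-2+p/N$. So \eqref{markov} and \eqref{flux} bound the probability that (b) fails by a constant times
$$\sum_{j\ge l}r^{-1}2^{-jp/N}\varepsilon(2^{-j})^{1/q'}\lesssim\varepsilon(2^{-l})^{1/q'},$$
which tends to $0$.

By \eqref{count}, the expected number of bad cells in $\mathcal S_j$ is $\lesssim r^{-1}\rho^{p-N+1}\varepsilon(\rho)$. For fixed $k$, this tends to $0$ as $j\to\infty$, because $p\ge N-1$. So (c) holds almost surely, and the claim is proved.

\smallskip
Now take a triple in $T_\eta$ for which (a), (b), (c) hold, and define $b_i,b_i'$ with the generation $J$ given by (c). Let $(e_{ih})$ be the antisymmetric $3\times3$ matrix with $e_{01}=e_{12}=e_{20}=1$, and put
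$$\Phi=\sum_{i,h=0}^2e_{ih}\,b_i\cup b'_h .$$
This cochain has degree $N-1$. The rows and columns of $(e_{ih})$ have sum zero, so the terms $z_{y_\pm}$ of \eqref{db} cancel and
\begin{equation}\label{dPhi}
\delta\Phi=\sum_{i,h}e_{ih}\,(z_i\cup b'_h-b_i\cup z_h).
\end{equation}
For the same reason, \eqref{homotopy} gives, for $S\in\mathcal S_j$ with $k\le j<J$,
\begin{equation}\label{sdPhi}
\Phi(\sd S)-\Phi(S)=R(S)+\sum_{i,h}e_{ih}(b_i*b'_h)(\partial S),
\end{equation}
where
$$R(S)=\sum_{i,h}e_{ih}\,(z_i*b'_h-b_i*z_h)(S).$$
If $S$ is good and $i\ne h$, then one of $b_i$ and $b'_h$ vanishes on all $(m-1)$-cells of the next generation in $S$, since the supports of $\alpha_i$ and $\alpha'_h$ are more than $\eta$ apart. So $\Phi(S)$, $\Phi(\sd S)$ and the last sum in \eqref{sdPhi} vanish, and hence $R(S)=0$.

Let $\Omega$ be the sum of the cubes $Q\in K_k$ such that $y_2\in V_Q$. It is a finite chain, by Lemma \ref{fibres}. Let $\Sigma=\partial\Omega$. Each face of $\Sigma$ lies between a cube of $\Omega$ and a cube outside $\Omega$. By (a) and the definition of $\Omega$, all three cocycles $z_i$ vanish on the $m$-cells of generation $l$ contained in such a face. By additivity, the same is true in the generations between $k$ and $l$.

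Consequently $R(S)=0$ for every cell $S$ of $\sd^{j-k}\Sigma$ with $k\le j<J$. For $j<l$ we have just seen this. For $j\ge l$, either $S$ is good or (b) applies. Summing \eqref{sdPhi} over the cycle $\sd^{j-k}\Sigma$, we find that $\Phi(\sd^{j-k}\Sigma)$ does not depend on $j\in\{k,\dots,J\}$. It is zero for $j=J$, by (c). Thus
$$\delta\Phi(\Omega)=\Phi(\Sigma)=0 .$$
The cocycles $z_0,z_1$ vanish on the faces of the cubes of $\Omega$, while $z_2$ vanishes on the faces of all other cubes of $K_k$. So \eqref{dPhi}, \eqref{db} and \eqref{parts} give
\begin{align*}
0&=\sum_{Q\in K_k}\big(z_2\cup(b'_0-b'_1)+(b_0-b_1)\cup z_2\big)(Q)\\
&=\Lambda_k(z_2,z_0-z_1)+\Lambda_k(z_0-z_1,z_2).
\end{align*}
Letting $k\to\infty$ and using the symmetry of $L$, we obtain \eqref{goal}.
\end{proof}

\section{Non-integer invariants}

We now assume that \eqref{A} and \eqref{B} both fail. Then $q<\infty$ and $m\ge4$. The second half of Theorem \ref{main} is contained in the following statement.

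\begin{thm}\label{examples}
Every real number is equal to $\Hopf(u)$ for some $u\in X^{p,q}$ which is constant outside a compact set. When $p\ge N-1$, one can take $u$ smooth outside one point.
\end{thm}

Write $x=(x_1,x',x_N)$ with $x'\in\bR^{N-2}$, and put
$$U=\{x_N>0\},\qquad W=\{|x'|<x_N\},\qquad\xi=x'/x_N .$$
Then $(x_1,x_N,\xi)$ are coordinates on the wedge $W$, and $\xi$ ranges over the unit ball $\bB^{N-2}$. Let $W_0=W\cap\{|x_1|\le2,\ x_N\le1\}$. We first bend the edge of $W$ into a curve of dimension $\mu$.

\begin{lem}\label{snow}
Let $1<\mu<N-1$. There are a diffeomorphism $G$ of $U$ and a smooth function $\phi(x_1,x_N)\in[0,1]$, equal to $0$ for $x_1\le-1-x_N$ and to $1$ for $x_1\ge1+x_N$, with the following properties. The set $D=G(W_0)$ is bounded and, for $0<\rho\le1$,
\begin{equation}\label{volume}
|D\cap\{y_N\le\rho\}|\lesssim\rho^{N-\mu}.
\end{equation}
For $y\in D$,
\begin{equation}\label{gradients}
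|\nabla(\xi\circ G^{-1})(y)|\lesssim y_N^{-1},\qquad
|\nabla(\phi\circ G^{-1})(y)|\lesssim y_N^{\mu-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $\bB$ be the open unit ball of $\bR^N$ and $e_1$ the first basis vector. For an integer $M\geq 2$, put $a=M^{-1/\mu}$ and $a_0=1/(2M)$. For $1\le j\le M$, let
$$S_j(x)=a_0x+\Big(\frac{2j-1}M-1\Big)e_1,\qquad T_j(x)=ax+c_j .$$
The balls $S_j(\overline\bB)$ are disjoint and contained in $\bB$. Since $\mu<N-1$, for $M$ large we can choose the $c_j$ in $\partial U$ so that the same holds for the balls $T_j(\overline\bB)$.

These two configurations of balls are joined by a smooth path of configurations of disjoint balls in $\bB$ centred on $\partial U$: shrink the balls, move them within $\partial U$, and expand them. Extend the velocity fields of these motions by cutoff functions. The resulting field is tangent to $\partial U$. Its flow gives a diffeomorphism $g$ of $\bR^N$ which preserves $U$, is the identity outside a compact subset of $\bB$, and equals $T_jS_j^{-1}$ near $S_j(\overline\bB)$. In particular, $g(x)_N\sim x_N$ on $U$.

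Let $P=\overline\bB\setminus\bigcup_jS_j(\bB)$. For a word $w=j_1\dots j_k$, possibly empty, put $S_w=S_{j_1}\cdots S_{j_k}$, and define $T_w$ similarly. Set
$$G=\mathrm{id}\ \text{ on }U\setminus\bB,\qquad G=T_w\,g\,S_w^{-1}\ \text{ on }U\cap S_w(P).$$
These formulas agree near the common boundaries. Both the pieces and their images form locally finite decompositions of $U$. So $G$ is a diffeomorphism of $U$, and $D$ is bounded. If $x\in S_w(P)$, with $w$ of length $k$, and $y=G(x)$, then $y_N\sim(a/a_0)^kx_N$. It follows that everywhere
$$|\nabla G^{-1}(y)|\lesssim x_N/y_N .$$
Since $|\nabla\xi|\lesssim1/x_N$ on $W$, this proves the first estimate of \eqref{gradients}.

Let $E\subset(-1,1)$ be the Cantor set generated by the $S_j$ on the first axis. Let $\pi$ be the probability measure on $E$ which gives mass $M^{-k}$ to each $S_w(E)$, $w$ of length $k$. Take a smooth function $\psi:\bR\to[0,1]$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and put
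$$\phi(x_1,x_N)=\int\psi\Big(\frac{x_1-t}{x_N}\Big)\,d\pi(t).$$
Then $x_N|\nabla\phi|\lesssim\pi([x_1-x_N,x_1+x_N])$. At a point $x\in W$ where $\nabla\phi\neq0$, we have $\dist(x,E)\le\sqrt3\,x_N$. If moreover $x\in S_w(P)$, then $\dist(x,E)\gtrsim a_0^k$. So $x_N\sim a_0^k$, $y_N\sim a^k$, and
$$x_N|\nabla\phi|\lesssim M^{-k}\sim y_N^\mu .$$
If instead $x\in W_0\setminus\bB$, then $y_N=x_N\sim1$ and the same bound holds. This proves the second estimate of \eqref{gradients}.

Finally, choose $k_0$ with $a^{k_0}\sim\rho$. The wedge is invariant under the $S_j$, so that $G(W\cap S_w(P))=T_w\,g(W\cap P)$. The part of this set where $y_N\le\rho$ has measure $\lesssim a^{kN}(\rho/a^k)^{N-1}=a^k\rho^{N-1}$. Since $Ma>1$, the words of length $k<k_0$ contribute at most a constant times
$$(Ma)^{k_0}\rho^{N-1}\sim\rho^{N-\mu}.$$
The pieces given by longer words lie in $M^{k_0}$ balls of radius $a^{k_0}$, whose total measure is $\sim\rho^{N-\mu}$. The set $W_0\setminus\bB$ contributes $\lesssim\rho^{N-1}$. This proves \eqref{volume}.
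\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
We start with a map on the straight wedge. In $\bB^{N-2}=\bB^{2m-3}$, take two standard $(m-2)$-spheres with linking number $1$, and disjoint tubular neighbourhoods $\bS^{m-2}\times\bB^{m-1}$ of them. Choose a smooth map of degree one from $\bB^{m-1}$ onto a round sphere of $\bR^m$ passing through $0$, which sends a neighbourhood of $\partial\bB^{m-1}$ to $0$. Composing it with the projections onto $\bB^{m-1}$, we get maps
$$\kappa_1,\kappa_2\in C_c^\infty(\bB^{N-2},\bR^m)$$
with disjoint supports and of rank at most $m-1$.

Let $\lambda$ be $1/m$ times the contraction of the volume form of $\bR^m$ with the radial vector field, so that $d\lambda$ is the volume form. The forms $\beta_i=\kappa_i^*\lambda$ are closed, and are nonzero multiples of Thom forms of the two spheres. Since $m-1<2m-3$, we can write $\beta_i=d\theta_i$ with $\theta_i$ smooth and compactly supported in $\bB^{N-2}$. By Stokes' formula and the integral formula for linking numbers \cite{BT},
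\begin{equation}\label{link}
\int\theta_1\wedge\beta_2=-\int\theta_2\wedge\beta_1\ne0 .
\end{equation}
We regard $\kappa_i,\beta_i,\theta_i$ as defined on $U$ through $\xi$. They vanish outside $W$.

Let $\Psi$ be a smooth embedding of a small closed ball around $0\in\bR^m$ into $\bS^m$ with $\Psi^*\omega=d\lambda$. Let $\Gamma=(\Gamma_1,\Gamma_2):[0,1]\to\bR^2$ be a smooth loop based at $0$, with values in a small fixed neighbourhood of $0$. Let $\zeta:\bR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. With $\phi$ given by Lemma \ref{snow}, put
$$s_i=\zeta(x_N)\,\Gamma_i(\phi),\qquad v_i=s_i^m,\qquad
u_0=\Psi(s_1\kappa_1+s_2\kappa_2).$$
The map $u_0$ is smooth on $U$ and equals $\Psi(0)$ outside $W_0$. Since $(s_i\kappa_i)^*\lambda=v_i\beta_i$, we have
$$u_0^*\omega=dv_1\wedge\beta_1+dv_2\wedge\beta_2=d\chi_0,
\qquad\chi_0:=-dv_1\wedge\theta_1-dv_2\wedge\theta_2 .$$
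The $\theta_i$ have even degree, so that
$$\chi_0\wedge u_0^*\omega=-dv_1\wedge dv_2\wedge(\theta_1\wedge\beta_2-\theta_2\wedge\beta_1).$$
We integrate first in $\xi$, using \eqref{link}, and then apply Stokes' formula in the variables $(x_1,x_N)$. For $0<\epsilon<\frac12$, this gives
\begin{equation}\label{value}
\int_{x_N>\epsilon}\chi_0\wedge u_0^*\omega=c\int_0^1\Gamma_1^m\,d(\Gamma_2^m),
\end{equation}
with $c\ne0$ independent of $\epsilon$ and $\Gamma$. By running many times around a small loop, in either direction, and then scaling, we can give the right-hand side any real value.

We shall transport $u_0$ and $\chi_0$ by a diffeomorphism of $U$ which does not depend on $\Gamma$, and extend them by $\Psi(0)$ and by $0$ to $\bR^N$. Call the results $u$ and $\chi$. It suffices to arrange that
\begin{equation}\label{needed}
du\in L^p,\qquad u^*\omega\in L^q,\qquad\chi\in L^{N/(m-1)},\qquad d\chi=u^*\omega,
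\end{equation}
with derivatives taken in the sense of distributions on $\bR^N$. Indeed, then $u\in X^{p,q}$ and $\chi\wedge u^*\omega$ is integrable. By change of variables and dominated convergence, $\Hopf(u)$ is equal to \eqref{value}, up to a fixed sign.

\smallskip
\emph{First case: $p<N-1$.} The failure of \eqref{A} means that $q(p-m+1)<p$. So we can choose $\mu\in(1,N-p)$, close to $N-p$, such that
\begin{equation}\label{choice1}
p<N-\mu,\qquad q(m-\mu)<N-\mu .
\end{equation}
We transport by $G$. The cutoff $\zeta(x_N)$ varies only on a part of $W_0$ which is relatively compact in $U$. So the gradients of $s_i\circ G^{-1}$ and $v_i\circ G^{-1}$ satisfy the second estimate of \eqref{gradients}. It follows that on $D$
\begin{equation}\label{sizes}
|du|\lesssim y_N^{-1},\qquad|u^*\omega|\lesssim y_N^{\mu-m},\qquad|\chi|\lesssim y_N^{\mu-m+1},
\end{equation}
and these quantities vanish elsewhere in $U$. By \eqref{volume}, $y_N^{-s}$ is integrable on $D$ for $s<N-\mu$. The three integrability conditions in \eqref{needed} therefore follow from \eqref{choice1} and from
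$$(m-1-\mu)\frac N{m-1}<N-\mu .$$

It remains to see that the distributional derivatives have no part on $\partial U$. Multiply $u-\Psi(0)$ and $\chi$ by $1-\zeta(y_N/\epsilon)$. By \eqref{volume} and \eqref{sizes}, the terms containing the derivative of this cutoff have $L^1$ norms $\lesssim\epsilon^{N-\mu-1}$ and $\lesssim\epsilon^{N-m}$ respectively. Both tend to $0$, and \eqref{needed} follows.

\smallskip
\emph{Second case: $p\ge N-1$.} We now shrink the singular curve to a point. For $t>0$, consider the diffeomorphism of $U$
$$\Theta(y)=y_N^{1/t}\,(y_1,\dots,y_{N-1},1),$$
and transport by $\Theta\circ G$. Since $D$ is bounded, so is $\Theta(D)$, and for $z\in\Theta(D)$ we have $|z|\sim z_N$, $y_N=z_N^t$ and $|\nabla\Theta^{-1}(z)|\lesssim1/|z|$. In particular, $u$ and $\chi$ are smooth on $\bR^N\setminus\{0\}$. The bounds \eqref{sizes}, which hold for every $\mu\in(1,N-1)$, become
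\begin{gather*}
|du|\lesssim|z|^{-1-t},\qquad|u^*\omega|\lesssim|z|^{-m+t(\mu-m)},\\
|\chi|\lesssim|z|^{-(m-1)+t(\mu-m+1)} .
\end{gather*}
So the integrability conditions in \eqref{needed} hold as soon as $\mu>m$ and
\begin{equation}\label{choice2}
1+t<\frac Np,\qquad m-t(\mu-m)<\frac Nq .
\end{equation}
For the limiting values $t=\frac Np-1>0$ and $\mu=N-1>m$, we have
$$m-t(\mu-m)=N\Big(1-\frac1N-\frac{m-2}p\Big)<\frac Nq,$$
because \eqref{B} fails. Hence \eqref{choice2} holds for slightly smaller $t$ and $\mu$. Finally, a cutoff at distance $\epsilon$ from the origin produces errors $\lesssim\epsilon^{N-m}$ in $L^1$, so the distributional derivatives have no part at the origin. This proves \eqref{needed}, and the theorem.
\end{proof}

\begin{thebibliography}{MQY}

\bibitem[AK]{AK} D. Auckly and L. Kapitanski, \emph{The Pontrjagin--Hopf invariants for Sobolev maps}, Commun. Contemp. Math. 12 (2010); arXiv:0711.0546.

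\bibitem[BDS]{BDS} A. Kh. Balci, L. Diening and M. Surnachev, \emph{New examples on Lavrentiev gap using fractals}, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1906.04639.

\bibitem[BS]{BS} A. Kh. Balci and M. Surnachev, \emph{The Lavrentiev phenomenon in calculus of variations with differential forms}, arXiv:2305.04726.

\bibitem[BT]{BT} R. Bott and L. W. Tu, \emph{Differential forms in algebraic topology}, Springer, 1982.

\bibitem[BPV]{BPV} P. Bousquet, A. C. Ponce and J. Van Schaftingen, \emph{Generic topological screening and approximation of Sobolev maps}, arXiv:2501.18149.

\bibitem[EM]{EM} M. J. Esteban and S. M\"uller, \emph{Sobolev maps with integer degree and applications to Skyrme's problem}, Proc. Roy. Soc. London Ser. A 436 (1992).

\bibitem[FN]{FN} L. Faddeev and A. J. Niemi, \emph{Stable knot-like structures in classical field theory}, Nature 387 (1997).

\bibitem[FF]{FF} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960).

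\bibitem[GV]{GV} F. W. Gehring and J. V\"ais\"al\"a, \emph{Hausdorff dimension and quasiconformal mappings}, J. London Math. Soc. (2) 6 (1973).

\bibitem[GMS]{GMS} M. Giaquinta, G. Modica and J. Sou\v cek, \emph{Graphs of finite mass which cannot be approximated in area by smooth graphs}, Manuscripta Math. 78 (1993).

\bibitem[HLY]{HLY} F. Hang, F. Lin and Y. Yang, \emph{Existence of Faddeev knots}, Surveys in Differential Geometry, vol. XIII, International Press, 2009.

\bibitem[IM]{IM} T. Iwaniec and G. Martin, \emph{Geometric function theory and non-linear analysis}, Oxford University Press, 2001.

\bibitem[LY]{LY} F. Lin and Y. Yang, \emph{Existence of energy minimizers as stable knotted solitons in the Faddeev model}, Comm. Math. Phys. 249 (2004).

\bibitem[MQY]{MQY} S. M\"uller, T. Qi and B. S. Yan, \emph{On a new class of elastic deformations not allowing for cavitation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994).

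\bibitem[NTV]{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. 190 (2003).

\bibitem[R]{R} T. Rivi\`ere, \emph{Minimizing fibrations and $p$-harmonic maps in homotopy classes from $S^3$ into $S^2$}, Comm. Anal. Geom. 6 (1998).

\bibitem[SV]{SV} A. Schikorra and J. Van Schaftingen, \emph{An estimate of the Hopf degree of fractional Sobolev mappings}, Proc. Amer. Math. Soc. 148 (2020); arXiv:1904.12549.

\bibitem[Wh]{Wh} B. White, \emph{Homotopy classes in Sobolev spaces and the existence of energy minimizing maps}, Acta Math. 160 (1988).

\bibitem[W]{W} J. H. C. Whitehead, \emph{An expression of Hopf's invariant as an integral}, Proc. Nat. Acad. Sci. U.S.A. 33 (1947).

\end{thebibliography}

\end{document}
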